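\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\chr}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ns}{\mathrm{ns}}

\title{Almost Dominant Weights and Atomic Positivity\\ of Lie Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The atomic numbers $a(\mu,\lambda)$ of a complex semisimple Lie algebra are
the coefficients of the irreducible character $\chr V(\lambda)$ in the basis
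of multiplicity-free weight sums $\Theta_\mu$.  Hindi and Sch\"utzer proved
that they are all nonnegative exactly when every component of the Dynkin
diagram is a path, and in that case realized each of them as the dimension of
a weight space in an explicit subquotient of $V(\lambda)$.

We give a short proof that treats all types at once.  It rests on one
inequality: if $\mu+\beta_1,\dots,\mu+\beta_k$ cover $\mu$ among the dominant
weights, then on a path the sum of $\mu$ and any subset of the $\beta_r$ pairs
to at least $-1$ with every positive coroot.  The same proof shows that, in
any type, a negative atomic number requires $\mu$ to have Dynkin label $1$ at
a trivalent node.  The negative family at a fork and the values deep in the
dominant chamber are read off from the Poincar\'e--Birkhoff--Witt theorem.
\end{abstract}

\section{Introduction}

The set of weights of an irreducible representation is much easier to
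describe than its character.  It is therefore natural to try to assemble the
character from such sets, each counted without multiplicity.  Expansions of
this kind have been studied as polytope expansions and as atomic
decompositions \cite{Walton,Schutzer,Shimozono,LL}, and the basic question
about them is whether any subtraction is needed.

Let $\mathfrak g$ be a complex semisimple Lie algebra with positive roots
$\Phi^+$, simple roots $\alpha_i$ $(i\in I)$, dominant integral weights
$\Lambda^+$, and Weyl group $W$, and let $(\ ,\ )$ be a $W$-invariant inner
product.  The \emph{label} of a weight $\nu$ at the node $i$ is
$\nu_i=\langle\nu,\alpha_i^\vee\rangle$.  We write $\nu\le\eta$ if
$\eta-\nu=\sum_i n_i\alpha_i$ with all $n_i\in\Z_{\ge0}$, and then
$\supp(\eta-\nu)=\{i:n_i>0\}$.  For $\lambda\in\Lambda^+$ let $V(\lambda)$ be
the irreducible module of highest weight $\lambda$, put
$m(\nu,\lambda)=\dim V(\lambda)_\nu$, and let $\Theta_\lambda$ be the sum of
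$e^\nu$ over the distinct weights of $V(\lambda)$.  The \emph{atomic numbers}
are defined by
\begin{equation}\label{eq:def}
   \chr V(\lambda)=\sum_{\mu\in\Lambda^+}a(\mu,\lambda)\,\Theta_\mu .
\end{equation}
The words \emph{path}, \emph{neighbor} and \emph{trivalent} refer to the graph
underlying the Dynkin diagram, with multiple bonds counted once.

In type $\mathrm A$ the atomic numbers are nonnegative, even in a graded
sense.  This was stated by Lascoux and proved by Shimozono \cite{Shimozono};
other proofs are due to Lecouvey and Lenart \cite{LL} and to Plaza and Sagurie
\cite{PS}.  Graded results in types $\mathrm C_2$ and $\mathrm G_2$ appear in
\cite{PT,MPR}.  Lecouvey and Lenart also treated the other classical types
when the rank is large compared with $\lambda$, and found a negative
coefficient in type $\mathrm D_4$ \cite[Example~2.6]{LL}.  The ungraded
question was settled by Hindi and Sch\"utzer \cite{HS}.  They showed that if
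every component of the diagram is a path, then $a(\mu,\lambda)$ is the
dimension of a space obtained from $V(\lambda)$ by alternating kernels and
cokernels, and that every trivalent node produces infinitely many negative
values.  Theirs is the only proof of this theorem that we know.  Our purpose
is to give a simpler one.

The plan of the argument is taken from \cite{HS}.  Let
$\mu+\beta_1,\dots,\mu+\beta_k$ be the dominant weights that cover $\mu$ and
lie below $\lambda$, and put $x_S=\mu+\sum_{r\in S}\beta_r$.  One proves the
two equalities
\begin{equation}\label{eq:plan}
   a(\mu,\lambda)=\sum_{S\subseteq\{1,\dots,k\}}(-1)^{|S|}m(x_S,\lambda)
     =\dim V^k_\mu ,
\end{equation}
where $V^k$ is the subquotient just mentioned.  In \cite{HS} the first
equality is the harder one.  It is obtained from the lattice structure of
$\Lambda^+$, the crosscut theorem, Stembridge's classification of covers
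\cite{Stembridge}, and a procedure that reflects $x_S$ into the dominant
chamber.  The labels met during that procedure are checked separately in types
$\mathrm A$, $\mathrm B$, $\mathrm C$, $\mathrm F_4$ and in rank two
\cite[Lemma~5.4]{HS}.

We test $x_S$ against all positive coroots from the start, and prove that
\begin{equation}\label{eq:key}
   \langle x_S,\gamma^\vee\rangle\ge-1\qquad\text{for all }\gamma\in\Phi^+ .
\end{equation}
This condition survives reflection at a label $-1$, so there is nothing to
check along the way.  It is the condition in Broer's criterion for the
positivity of Lusztig's $q$-analogues (\cite{Broer93,Broer97}; see
\cite[Theorem~1.2]{Panyushev}), although our proof uses no part of that
theory.  The new step is Lemma~\ref{lem:key}, which derives \eqref{eq:key} in
a few lines without knowing which roots the $\beta_r$ are.  The first equality
in \eqref{eq:plan} then follows by inclusion--exclusion.  For the second we
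use the $\mathfrak{sl}_2$ argument of \cite[Lemma~5.5]{HS}, and the hypothesis
that it needs is again \eqref{eq:key}.

The proof also shows where \eqref{eq:key} can fail: only if $\mu$ has label
$1$ at a trivalent node.  Hence \eqref{eq:plan} holds in types $\mathrm D$ and
$\mathrm E$ whenever that label differs from $1$.  The resulting necessary
condition for negativity is proved in \cite{HS} for $\mathrm D_4$, and is
stated there as an expectation for the larger diagrams.  When the label equals
$1$ we recover the negative family of \cite{HS} by listing a few partitions
into positive roots, with no sum over the Weyl group.

Section~\ref{sec:covers} describes the covers and inverts \eqref{eq:def}.
Section~\ref{sec:paths} proves \eqref{eq:key} and the positivity theorem
(Theorem~\ref{thm:main}).  Section~\ref{sec:forks} computes the negative
family and completes the classification, and Section~\ref{sec:stable} treats
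the stable range.  All the proofs rely only on textbook facts about roots and
highest-weight modules, for which we refer to \cite{Humphreys}.

\section{Covers and inversion in the dominant-weight poset}\label{sec:covers}

Fix dominant weights $\mu\le\lambda$ and abbreviate $m(\nu)=m(\nu,\lambda)$.
Weight multiplicities are $W$-invariant, and a dominant weight $\nu$ occurs in
$V(\eta)$ if and only if $\nu\le\eta$ \cite[\S21]{Humphreys}.  Thus the
$\Theta_\eta$ are unitriangular in the orbit sums, so the integers
$a(\eta,\lambda)$ exist, are unique, and vanish unless $\eta\le\lambda$.  For
an arbitrary weight $\nu$ put
\[
   u(\nu)=\sum_{\eta\in\Lambda^+,\ \nu\le\eta\le\lambda}a(\eta,\lambda).
\]
Taking the coefficient of $e^\nu$ in \eqref{eq:def} gives $u(\nu)=m(\nu)$
whenever $\nu$ is dominant.

We shall use the following observation several times:
\begin{equation}\label{eq:step}
   \text{if $\nu\le\eta$, $\eta\in\Lambda^+$ and $\nu_i<0$, then
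   $\nu+\alpha_i\le\eta$.}
\end{equation}
Indeed, $\eta-\nu$ has positive label at $i$, and $\alpha_i$ is the only
simple root that does.  In particular,
\begin{equation}\label{eq:ustep}
   u(\nu)=u(\nu+\alpha_i)\qquad\text{whenever }\nu_i<0 .
\end{equation}

Let $\mu+\beta_1,\dots,\mu+\beta_k$ be the minimal elements of
$\{\eta\in\Lambda^+:\mu<\eta\le\lambda\}$.  We call them the \emph{covers},
and for $S\subseteq\{1,\dots,k\}$ we put $x_S=\mu+\sum_{r\in S}\beta_r$.  The
first assertion of the next lemma is due to Stembridge \cite{Stembridge}, and
the second is in \cite[Lemma~5.3]{HS}.  The proof is included for
completeness.  Its first half is, to our recollection, essentially an argument
that Stembridge credits to Steinberg; its second half is Stembridge's remark
that a meet of dominant weights is dominant.

\begin{lemma}\label{lem:covers}
The $\beta_r$ are positive roots with pairwise disjoint supports.  In
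particular $(\beta_r,\beta_s)\le0$ for $r\ne s$.
\end{lemma}

\begin{proof}
Let $\gamma$ be maximal among the positive roots $\le\beta_r$.  If
$\mu+\gamma$ had a negative label at $i$, then $(\gamma,\alpha_i)<0$, so
$\gamma+\alpha_i$ would be a root, and $\gamma+\alpha_i\le\beta_r$ by
\eqref{eq:step}.  Hence $\mu+\gamma$ is dominant, and $\beta_r=\gamma$ by
minimality.

For $r\ne s$ let $\xi$ be the coefficientwise minimum of $\beta_r$ and
$\beta_s$ in the basis of simple roots.  If $\mu+\xi$ had a negative label at
$i$, then \eqref{eq:step} would give $\xi+\alpha_i\le\beta_r$ and
$\xi+\alpha_i\le\beta_s$, which is absurd.  So $\mu+\xi$ is dominant and lies
below two distinct covers, whence $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:inversion}
We have $a(\mu,\lambda)=\sum_{S\subseteq\{1,\dots,k\}}(-1)^{|S|}u(x_S)$.
\end{lemma}

\begin{proof}
Let $\eta\le\lambda$ be dominant.  The term $a(\eta,\lambda)$ occurs on the
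right with coefficient $\sum(-1)^{|S|}$, summed over the $S$ with
$x_S\le\eta$.  If $\mu\nleq\eta$ there are no such $S$.  If $\mu\le\eta$,
then, the supports being disjoint, they are exactly the subsets of
$\{r:\mu+\beta_r\le\eta\}$.  This set is empty if and only if $\eta=\mu$, so
the coefficient is $1$ for $\eta=\mu$ and $0$ otherwise.
\end{proof}

It remains to replace $u$ by $m$.  Call a weight $\nu$ \emph{almost dominant}
if $\langle\nu,\gamma^\vee\rangle\ge-1$ for all $\gamma\in\Phi^+$.  The
following is the elementary part of Broer's criterion; compare also
\cite[Lemma~5.1]{HS}.

\begin{lemma}\label{lem:almost}
If $\nu$ is almost dominant, then $u(\nu)=m(\nu)$.
\end{lemma}

\begin{proof}
Induct on the number of $\gamma\in\Phi^+$ with
$\langle\nu,\gamma^\vee\rangle=-1$.  If $\nu$ is dominant we are done.
Otherwise $\nu_i=-1$ for some $i$, and $s_i\nu=\nu+\alpha_i$ has label $1$ at
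$i$.  Since $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, the weight $s_i\nu$
is almost dominant and has one such $\gamma$ fewer.  By \eqref{eq:ustep},
$u(\nu)=u(s_i\nu)=m(s_i\nu)=m(\nu)$.
\end{proof}

\section{Positivity on paths}\label{sec:paths}

The whole proof turns on the next lemma.  Its first step adapts the classical
argument that at most three lines meet at a node of a Dynkin diagram
\cite[\S11.4]{Humphreys}.

\begin{lemma}\label{lem:key}
If $x_S$ is not almost dominant, then there are a node $j$ with $\mu_j=1$ and
three indices $r\in S$ with $\langle\beta_r,\alpha_j^\vee\rangle=-1$.  Each of
these three roots contains a different neighbor of $j$ in its support.
\end{lemma}

\begin{proof}
Choose $\gamma\in\Phi^+$ with $\langle x_S,\gamma^\vee\rangle\le-2$.  Put
$n=\langle\mu,\gamma^\vee\rangle\ge0$ and $N=\{r\in S:(\beta_r,\gamma)<0\}$.
For $r\in N$ define positive integers
$p_r=-\langle\beta_r,\gamma^\vee\rangle$ and
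$q_r=-\langle\gamma,\beta_r^\vee\rangle$.  Then
\[
   \sum_{r\in N}p_r\ge n+2,\qquad\text{and}\qquad p_r\le n\quad(r\in N),
\]
the latter because $\mu+\beta_r$ is dominant.

The vector $v=2\gamma+\sum_{r\in N}q_r\beta_r$ is a sum of positive roots, so
it is nonzero.  For $r\in N$, Lemma~\ref{lem:covers} gives
$\langle v,\beta_r^\vee\rangle\le-2q_r+2q_r=0$.  Hence
$0<(v,v)\le2(v,\gamma)$, and so
\[
   0<\langle v,\gamma^\vee\rangle=4-\sum_{r\in N}p_rq_r .
\]
Thus $n+2\le\sum_{r\in N}p_r\le3$.  As $N$ is nonempty and $1\le p_r\le n$, it
follows that $n=1$, that $|N|=3$, and that every $p_r$ equals $1$.

Since $n=1$, some simple coroot $\alpha_j^\vee$ occurring in $\gamma^\vee$ has
$\mu_j=1$.  For $r\in N$ the dominant weight $\mu+\beta_r$ vanishes on
$\gamma^\vee$, and therefore on $\alpha_j^\vee$.  So
$\langle\beta_r,\alpha_j^\vee\rangle=-1$, and $\supp\beta_r$ contains a
neighbor of $j$.  These neighbors are distinct by Lemma~\ref{lem:covers}.
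\end{proof}

We turn to the subquotient.  Call two distinct roots $\beta_r,\beta_s$
\emph{adjacent} if an edge of the diagram joins their supports, that is, if
$(\beta_r,\beta_s)\ne0$.  Choose nonzero root vectors
$E_r\in\mathfrak g_{\beta_r}$ and $F_r\in\mathfrak g_{-\beta_r}$; they
generate a subalgebra $\mathfrak{sl}_2(\beta_r)$.  For $r\ne s$ the difference
$\beta_r-\beta_s$ has coefficients of both signs, so $[E_r,F_s]=0$.  If
$\beta_r$ and $\beta_s$ are not adjacent, then $\beta_r+\beta_s$ is the
reflection of $\beta_r-\beta_s$ in $\beta_s$, so it is not a root either, and
$\mathfrak{sl}_2(\beta_r)$ commutes with $\mathfrak{sl}_2(\beta_s)$.

\begin{definition}\label{def:order}
An \emph{elimination order} is a numbering of the $\beta_r$, together with a
choice of $Z_r\in\{E_r,F_r\}$ for each $r$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item of any two adjacent roots, one is given its raising operator and the
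      other its lowering operator;
\item for each $r$ there is a $t$ with $0\le t<r$ such that the roots adjacent
      to $\beta_r$ and preceding it are exactly
      $\beta_{t+1},\dots,\beta_{r-1}$.
\end{enumerate}
\end{definition}

The support of a root is connected, so the adjacency graph arises from the
Dynkin diagram by contracting each support to a point and deleting the other
nodes.  If the components of the diagram are paths, so are those of the
adjacency graph.  We may then take these components in any order, run through
each from either end, and alternate $E,F,E,\dots$ along it.  These are the
choices made in \cite{HS}.  Elimination orders also exist in types $\mathrm D$
and $\mathrm E$.  There a component is at worst a path with one extra leaf
attached; we list the leaf immediately before its neighbor, and obtain (i)
from a two-coloring.

Given an elimination order, put $V^0=V(\lambda)$ and
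\[
   V^r=\begin{cases}
      \ker(E_r\colon V^{r-1}\to V^{r-1}),&Z_r=E_r,\\[1mm]
      V^{r-1}/F_rV^{r-1},&Z_r=F_r.
   \end{cases}
\]
By (i) the operators $Z_1,\dots,Z_k$ commute with one another.  Hence all of
them act on each $V^r$, and the definition makes sense.  Each $V^r$ inherits
the weight grading.

\begin{lemma}\label{lem:sl2}
If $\langle\nu,\beta_r^\vee\rangle\ge-1$, then
$\dim V^r_\nu=\dim V^{r-1}_\nu-\dim V^{r-1}_{\nu+\beta_r}$.
\end{lemma}

\begin{proof}
Let $t$ be as in (ii).  The algebra $\mathfrak{sl}_2(\beta_r)$ commutes with
$Z_1,\dots,Z_t$, so it acts on $V^t$ and on its subspace
$\bigoplus_{c\in\Z}V^t_{\nu+c\beta_r}$.  Since
$\langle\nu,\beta_r^\vee\rangle\ge-1$, the representation theory of
$\mathfrak{sl}_2$ shows that $E_r\colon V^t_\nu\to V^t_{\nu+\beta_r}$ is
surjective and $F_r\colon V^t_{\nu+\beta_r}\to V^t_\nu$ is injective.  If
$Z_r=E_r$, then by (i) $V^{r-1}$ is a quotient of $V^t$, and surjectivity
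passes to quotients.  If $Z_r=F_r$, then $V^{r-1}$ is a subspace of $V^t$, and
injectivity passes to subspaces.  In either case the formula follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mu\le\lambda$ be dominant, and suppose that no node $j$ with $\mu_j=1$
has three neighbors in $\supp(\lambda-\mu)$.  Then, for every elimination
order,
\[
   a(\mu,\lambda)=\sum_{S\subseteq\{1,\dots,k\}}(-1)^{|S|}m(x_S,\lambda)
      =\dim V^k_\mu\ \ge\ 0 .
\]
In particular this holds for all $\mu\le\lambda$ when every component of the
Dynkin diagram is a path.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key} every $x_S$ is almost dominant.  The first equality
therefore follows from Lemmas~\ref{lem:inversion} and~\ref{lem:almost}.
Moreover $\langle x_S,\beta_r^\vee\rangle\ge-1$ for all $S$ and $r$, so
Lemma~\ref{lem:sl2} gives, successively for $r=k,k-1,\dots,1$,
\[
   \dim V^k_\mu=\sum_{S\subseteq\{r,\dots,k\}}(-1)^{|S|}\dim V^{r-1}_{x_S}.
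\]
The case $r=1$ is the second equality.  (If $k=0$, then $\mu=\lambda$ and all
three quantities equal $1$.)
\end{proof}

\begin{corollary}\label{cor:label}
In any type, if $a(\mu,\lambda)<0$, then the subdiagram on
$\supp(\lambda-\mu)$ has a trivalent node $j$ with $\mu_j=1$.
\end{corollary}

\begin{proof}
By the theorem, some node $j$ with $\mu_j=1$ has three neighbors in the
support.  If $j$ itself were outside the support, we would have
$\lambda_j\le1-3<0$.
\end{proof}

\section{Forks and the negative family}\label{sec:forks}

The multiplicities that remain to be computed lie close to the highest weight,
where they are partition numbers.  Write $\lambda-\mu=\sum_i n_i\alpha_i$, and
for $K\subseteq I$ put
\[
   P_K=\prod_{\gamma\in\Phi^+,\ \supp\gamma\not\subseteq K}(1-e^\gamma)^{-1}.
\]

\begin{lemma}\label{lem:pbw}
Suppose that $\lambda_i=0$ for $i\in K$ and $\lambda_i\ge n_i$ for
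$i\notin K$.  Then for every $\nu\ge\mu$ the multiplicity $m(\nu)$ is the
coefficient of $e^{\lambda-\nu}$ in $P_K$.  Consequently
$B=\sum_S(-1)^{|S|}m(x_S)$ is the coefficient of $e^{\lambda-\mu}$ in
$P_K\prod_{r=1}^k(1-e^{\beta_r})$.
\end{lemma}

\begin{proof}
Let $\mathfrak n^-$ be the sum of the negative root spaces and let
$0\ne f_i\in\mathfrak g_{-\alpha_i}$.  By \cite[Theorem~21.4]{Humphreys},
$V(\lambda)_\nu$ is the part of weight $\nu-\lambda$ in
\[
   U(\mathfrak n^-)\Big/\sum_{i\in I}U(\mathfrak n^-)f_i^{\lambda_i+1}.
\]
For $i\notin K$ the $i$-th summand has no part of this weight, since
$\lambda_i+1>n_i$.  The other summands add up to
$U(\mathfrak n^-)\mathfrak n^-_K$, where $\mathfrak n^-_K$ is the subalgebra
generated by the $f_i$ with $i\in K$, that is, the sum of the
$\mathfrak g_{-\gamma}$ with $\gamma\in\Phi^+$ supported in $K$.  Now apply
the Poincar\'e--Birkhoff--Witt theorem.
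\end{proof}

Suppose that the diagram has a trivalent node.  Whatever the ambient type,
call this node $2$ and its neighbors $1,3,4$, so that these four nodes form a
subdiagram of type $\mathrm D_4$.  We abbreviate $\alpha_2+\alpha_3$ to
$\alpha_{23}$, and similarly for other sums.  The next result is
\cite[Propositions~6.8 and~6.9]{HS}, and the identity \eqref{eq:defect} in its
proof is a case of \cite[Proposition~6.3]{HS}.

\begin{theorem}\label{thm:fork}
Put $\delta=\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4$.  If $\mu$ and
$\lambda=\mu+\delta$ are dominant and $\mu_2=1$, then
\[
   a(\mu,\lambda)=\begin{cases}-2,&\mu_1=0,\\-1,&\mu_1>0.\end{cases}
\]
\end{theorem}

\begin{proof}
Put $\nu=\mu+\alpha_{134}$ and $\tau=\nu+\alpha_2$.  At a node outside
$\{1,2,3,4\}$, the label of any weight between $\mu$ and $\lambda$ is at least
that of $\lambda$.  Inspecting the four remaining labels, we see that
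$\mu+\alpha_1$, $\mu+\alpha_3$, $\mu+\alpha_4$ and $\tau$ are dominant.  The
first three are covers, and by Lemma~\ref{lem:covers} the only other possible
cover is $\mu+\alpha_2$.  By Lemma~\ref{lem:key}, an $x_S$ that is not almost
dominant must involve $\alpha_1,\alpha_3$ and $\alpha_4$, so it equals $\nu$
or $\tau$; and $\tau$ is dominant.  Since $\nu_2=-2$, \eqref{eq:ustep} gives
$u(\nu)=u(\tau)=m(\tau)$.  Lemmas~\ref{lem:inversion} and~\ref{lem:almost} now
yield
\begin{equation}\label{eq:defect}
   a(\mu,\lambda)=B+m(\nu)-m(\tau).
\end{equation}

The labels of $\lambda$ at $1,2,3,4$ are $\mu_1,0,\mu_3+2,\mu_4+2$.  So
Lemma~\ref{lem:pbw} applies with $K=\{2\}$ if $\mu_1>0$, and with $K=\{1,2\}$
if $\mu_1=0$.  In both cases the root $\alpha_2$ is excluded, and the complete
lists of partitions are
\begin{align*}
   \lambda-\nu&=\alpha_{23}+\alpha_{24},\\
   \lambda-\tau&=\alpha_{234}=\alpha_{23}+\alpha_4=\alpha_{24}+\alpha_3 .
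\end{align*}
Thus $m(\nu)-m(\tau)=1-3=-2$.

To find $B$ we may discard all roots not supported in $\{1,2,3,4\}$.  Let $P$
be the product of the $(1-e^\gamma)^{-1}$ over the nonsimple positive roots of
$\mathrm D_4$.  Then $B$ is the coefficient of $e^\delta$ in
\[
   P\quad(\mu_1>0),\qquad\text{or}\qquad
   (1-e^{\alpha_1})(1-e^{\alpha_{12}})\,P\quad(\mu_1=0),
\]
with a further factor $1-e^{\alpha_2}$ if $\mu+\alpha_2$ is a cover.  In every
root appearing in these factors, the coefficient of $\alpha_2$ is at least
that of $\alpha_3$ and at least that of $\alpha_4$.  In $\delta$ the three
coefficients are equal.  So only the roots in which they are equal can
contribute, namely $\alpha_1$, $\alpha_{234}$ and $\alpha_{1234}$.  The only
expressions for $\delta$ and $\delta-\alpha_1$ in terms of the last two are
\[
   \delta=\alpha_{234}+\alpha_{1234},\qquad \delta-\alpha_1=2\alpha_{234}.
\]
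Hence $B=1$ if $\mu_1>0$, and $B=1-1=0$ if $\mu_1=0$.  Substitute in
\eqref{eq:defect}.
\end{proof}

\begin{corollary}\label{cor:classification}
All atomic numbers of $\mathfrak g$ are nonnegative if and only if every
component of its Dynkin diagram is a path.  Thus positivity holds in types
$\mathrm A_n$, $\mathrm B_n$, $\mathrm C_n$, $\mathrm F_4$, $\mathrm G_2$,
while each of $\mathrm D_n$ $(n\ge4)$, $\mathrm E_6$, $\mathrm E_7$,
$\mathrm E_8$ has infinitely many pairs with $a(\mu,\lambda)<0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives positivity on paths.  If there is a trivalent
node, take any dominant $\mu$ with $\mu_2=1$ whose labels outside
$\{1,2,3,4\}$ are at least $2$.  An outside node is joined to at most one of
these four nodes, and then by a simple bond.  So $\mu+\delta$ is dominant and
Theorem~\ref{thm:fork} applies.
\end{proof}

\section{The stable range}\label{sec:stable}

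The same tools give the values far from the walls.  Let $p_{\ns}(\xi)$ be the
number of partitions of $\xi$ into nonsimple positive roots.  These numbers
appear as a limit in \cite{LL}, and as exact values in
\cite[Theorem~7.3]{HS}.

\begin{theorem}\label{thm:stable}
Let $\mu\le\lambda$ be dominant, with $\lambda-\mu=\sum_i n_i\alpha_i$.
Suppose that $\mu+\alpha_i$ is dominant whenever $n_i>0$, that
$\lambda_i\ge n_i$ for all $i$, and that $\mu_j\ne1$ at every trivalent node
$j$.  Then $a(\mu,\lambda)=p_{\ns}(\lambda-\mu)$.
\end{theorem}

\begin{proof}
The covers are the $\mu+\alpha_i$ with $n_i>0$.  By Theorem~\ref{thm:main} and
Lemma~\ref{lem:pbw}, $a(\mu,\lambda)$ is the coefficient of $e^{\lambda-\mu}$
in $P_\varnothing\prod_{n_i>0}(1-e^{\alpha_i})$.  The product cancels the
factors of $P_\varnothing$ belonging to the simple roots with $n_i>0$, and the
other simple roots cannot occur in a partition of $\lambda-\mu$.
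\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem~7.3]{HS} are
$\mu_i\ge\sum_{j\ne i}|\langle\alpha_j,\alpha_i^\vee\rangle|$ and
$\lambda_i\ge\max_j n_j$ for all $i$.  They imply those of
Theorem~\ref{thm:stable}.
\end{remark}

\begin{remark}
If $\mu_j=1$ and three of the $\beta_r$ have label $-1$ at $j$, then the
corresponding $x_S$ has label $-2$ there.  By Lemma~\ref{lem:key}, all the
$x_S$ are therefore almost dominant exactly when there is no such triple.  By
Broer's criterion \cite[Theorem~1.2]{Panyushev}, a weight is almost dominant
if and only if it is $W$-conjugate to the least dominant weight above it.
This answers the first part of \cite[Question~7.9]{HS}.
\end{remark}

Our argument is ungraded, which leaves the following question.

\begin{question}
Under the hypothesis of Theorem~\ref{thm:main}, does the atomic polynomial of
\cite{LL}, whose value at $1$ is $a(\mu,\lambda)$, have nonnegative
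coefficients?
\end{question}

\end{document}
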